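\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}^2}
\newcommand\JJ{\mathcal{J}}
\newcommand\BB{\mathcal{B}}
\newcommand\FF{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\pls{\operatorname{PL}_+(S^1)}
\newcommand\pslk{\operatorname{PSL}_2^{(k)}(\R)}
\DeclareMathOperator\PL{PL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\BP{BP}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\supp{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

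\begin{document}
\title[Wreath products and PL actions on the circle]{Wreath products and the classification of PL actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finitely generated subgroups of $\pls$ that do not contain $\Z\wr\Z$. Such a group is a finite cyclic extension of a free abelian group or of a free group, or else it is topologically conjugate to a uniform lattice in a finite cover of $\PSL_2(\R)$. Conversely, every group on this list occurs. In particular, we determine exactly which word-hyperbolic groups embed into $\pls$, and we show that every faithful PL action of a closed orientable hyperbolic surface group is a finite cover of a Fuchsian action.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
Let $\pls$ be the group of orientation-preserving piecewise linear homeomorphisms of $S^1=\R/\Z$. The purpose of this paper is to list all of its finitely generated subgroups that do not contain the wreath product $\Z\wr\Z$. The list is stated in the following terms.

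\begin{defn}
\begin{enumerate}
\item A \emph{finite cyclic extension} of a group $N$ is a group containing $N$ as a normal subgroup with finite cyclic (possibly trivial) quotient.
\item For $k\ge1$, let $\pslk$ be the group of all lifts of elements of $\PSL_2(\R)$ to the connected $k$--fold cover of $\partial\HH$. It is a group of circle homeomorphisms.
\item A \emph{uniform lattice} is a subgroup of some $\pslk$ whose image in $\PSL_2(\R)$ is a cocompact Fuchsian group.
\end{enumerate}
\end{defn}

\begin{thm}[Classification]\label{thm:main}
Every finitely generated subgroup $G$ of $\pls$ satisfies exactly one of the following.
\begin{enumerate}
\item\label{p:ab} $G$ is a finite cyclic extension of $\Z^n$ for some $n\ge0$.
\item\label{p:free} $G$ is a finite cyclic extension of a free group $F_n$ for some $n\ge2$.
\item\label{p:lat} $G$ is topologically conjugate to a uniform lattice in some $\pslk$.
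\item\label{p:wr} $G$ contains $\Z\wr\Z$, has one end, and is not acylindrically hyperbolic.
\end{enumerate}
Conversely, every abstract group as in \eqref{p:ab} or \eqref{p:free} embeds into $\pls$, and every uniform lattice is topologically conjugate to a subgroup of $\pls$.
\end{thm}

The closest earlier result is the Torus Trichotomy of Dinamarca, Escayola, Kim and Koberda~\cite{DEKK}. It says that a finitely generated subgroup of $\pls$ without $\Z^2$ is virtually free or is a central extension of a cocompact Fuchsian group by a finite cyclic group, and that one containing $\Z^2$ is one-ended and not acylindrically hyperbolic. Theorem~\ref{thm:main} implies this and sharpens it in three ways.

First, $\Z^2$ is replaced by $\Z\wr\Z$, and only virtually abelian groups have to be added to the list. This is optimal, since $\Z\wr\Z$ itself embeds into $\pls$. Second, in the Fuchsian case we identify the action, and not only the group. Third, the list is exact, whereas many central extensions allowed by the trichotomy do not occur; see Corollary~\ref{cor:surface}.

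For subgroups of Thompson's group $T$, Matte Bon and Triestino~\cite{MBT} proved the alternative between virtually abelian groups, virtually free groups and groups containing $\Z\wr\Z$; see~\cite{V} for hyperbolic subgroups of Thompson's group $V$. The proof in~\cite{MBT} uses that the orbit graphs of $T$ are quasi-trees, which fails for general subgroups of $\pls$. The virtually free groups acting on the circle were determined in~\cite{AAMMT}, and the groups in~\eqref{p:ab} fall under the structure theory of~\cite{BKM}.

Ghys~\cite{GhysGV} realized Fuchsian actions of surface groups in $\pls$ by means of a Birkhoff section; see also~\cite{Hashiguchi,Minakawa,AKU}, and~\cite{Dehornoy} for such sections over many orbifolds. We use a different construction, which treats all cocompact Fuchsian groups at once.

The dynamical statement behind Theorem~\ref{thm:main} does not need finite generation. A subgroup of $\Homeo_+(S^1)$ is \emph{elementary} if it preserves a probability measure. A non-elementary group has a unique minimal set $\Lambda$. We call it \emph{topologically free} if no nontrivial element is the identity on an open interval meeting $\Lambda$.

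\begin{thm}\label{thm:dyn}
For an arbitrary non-elementary subgroup $G$ of $\pls$, the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ does not contain $\Z^2$.
\item $G$ does not contain $\Z\wr\Z$.
\item $G$ is topologically free.
\item Either every finitely generated subgroup of $G$ is virtually free, or $G$ is topologically conjugate to a uniform lattice.
\end{enumerate}
These conditions hold whenever $G$ is acylindrically hyperbolic.
\end{thm}

Since Theorem~\ref{thm:main} has a converse, it yields necessary and sufficient conditions for embedding.

\begin{cor}\label{cor:hyp}
A word-hyperbolic group embeds into $\pls$ if and only if it is a finite cyclic extension of a free group or is isomorphic to a uniform lattice.
\end{cor}

\begin{cor}\label{cor:surface}
Let $\Sigma_g$ be the closed oriented surface of genus $g\ge2$.
\begin{enumerate}
\item Every embedding $\pi_1(\Sigma_g)\to\pls$ is topologically conjugate to a lift of a Fuchsian representation to some $\pslk$. The Euler numbers of these embeddings are exactly the positive and negative divisors of $2g-2$.
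\item The group $\pi_1(\Sigma_g)\times\Z/m$ embeds into $\pls$ if and only if $m$ divides $2g-2$.
\end{enumerate}
\end{cor}

Finite volume hyperbolic manifolds of dimension at least three were excluded in~\cite{DEKK}. For closed aspherical manifolds we obtain a complete answer.

\begin{cor}\label{cor:asph}
The fundamental group of a closed aspherical manifold $M$ embeds into $\pls$ if and only if $M$ is homotopy equivalent to a closed orientable hyperbolic surface or to a closed flat manifold with cyclic holonomy.
\end{cor}

The proof has four steps. In Section~\ref{s:discrete} we show that a minimal topologically free group is locally discrete. In Section~\ref{s:1end} we show that each of its finitely generated one-ended subgroups is expanding, following~\cite{DEKK}, and we deduce that such a subgroup has finite index. In Section~\ref{s:lattice} we follow Deroin's work on analytic diffeomorphisms~\cite{Deroin} to obtain hyperbolicity and a map $S^1\to\partial G$. We then use the breakpoints to separate any two points of $\partial G$ by a pair of points, which forces $\partial G$ to be a circle. In Section~\ref{s:real} we realize all uniform lattices by a Patterson--Sullivan construction.

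We do not assume the Torus Trichotomy. The only result of~\cite{DEKK} that we quote without proof is Theorem~\ref{thm:vfree}(1).

\section{PL maps and topological freeness}\label{s:prelim}
\subsection{Basic facts}
We write $B(x,r)=[x-r,x+r]$, and $G_x$ for the stabilizer of $x$ in $G$. For $g\in\pls$, let $D^\pm g$ be the one-sided slopes and $\BP(g)$ the finite set of breakpoints. The \emph{jump cocycle} $\JJ(g,x):=\log D^+g(x)-\log D^-g(x)$ satisfies
\begin{equation}\label{eq:cocycle}
\JJ(gh,x)=\JJ(g,hx)+\JJ(h,x).
\end{equation}

The following facts will be used without comment; see~\cite{Ghys2001}. If $g\in\Homeo_+(S^1)$ has a fixed point, then all of its periodic points are fixed. Hence $g$ fixes each finite invariant set pointwise, and $g$ has infinite order unless $g=1$. If moreover $1\ne g\in\pls$, then $\partial\Fix g$ is finite and nonempty. If a group preserves a probability measure $\mu$, as every abelian group does, then the rotation number $\rot$ is a homomorphism on it, and its kernel fixes $\supp\mu$ pointwise.

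Point stabilizers in $\pls$ are subgroups of $\PL_+([0,1])$, so the next theorem applies to them.

\begin{thm}\label{thm:interval}
\begin{enumerate}
\item \cite{BS1985} The group $\PL_+([0,1])$ does not contain $F_2$.
\item \cite{GS1999} Each of its nonabelian subgroups contains $\Z\wr\Z$.
\item \cite{Matucci} An element with no fixed point in $(0,1)$ has infinite cyclic centralizer.
\end{enumerate}
\end{thm}

\begin{thm}[{Antonov, Margulis; see~\cite[Section 5]{Ghys2001}}]\label{thm:prox}
A non-elementary group $G\le\Homeo_+(S^1)$ has a unique minimal set $\Lambda$, which is $S^1$ or a Cantor set. Collapsing the closure of each gap of $\Lambda$ gives a minimal action on a circle $Y_1$. There is an equivariant finite covering $Y_1\to Y_2$ such that $G$ can move each proper closed arc of $Y_2$ into each nonempty open subset of $Y_2$.
\end{thm}

Call a closed interval $I$ \emph{shrinkable} if its interior meets $\Lambda$ and if, for each open set $V$ meeting $\Lambda$, some $h\in G$ satisfies $hI\subseteq V$. Every sufficiently small closed interval centered in $\Lambda$ is shrinkable. Indeed, its image in $Y_2$ is a proper arc, so suitable translates of its image in $Y_1$ converge to a point. By minimality, this point can be moved into an open arc of $Y_1$ whose preimage lies in $V$.

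\begin{lem}[{cf.~\cite{MBT}}]\label{lem:elem}
Let $G\le\pls$ be finitely generated and elementary. Then $G$ is topologically conjugate to a dense group of rotations, or $G$ is a finite cyclic extension of a subgroup that fixes a point.
\end{lem}
\begin{proof}
If $\rot(G)$ is finite, take the kernel of $\rot$. Otherwise some element has irrational rotation number. By Denjoy's theorem for PL maps~\cite[VI.4]{Herman}, a topological conjugacy turns it into an irrational rotation. The $G$--invariant measure then becomes Lebesgue measure, so that $G$ acts by rotations.
\end{proof}

\subsection{Point stabilizers and wreath products}
The first assertion of the next proposition is due to Matte Bon and Triestino~\cite{MBT}.

\begin{prop}\label{prop:nonfree}
Let $G\le\pls$ be non-elementary and not topologically free. Then $G$ contains $\Z\wr\Z$, and $G$ is not acylindrically hyperbolic.
\end{prop}
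\begin{proof}
Let $1\ne g\in G$ be the identity on an open interval $U$ meeting $\Lambda$. Choose a shrinkable $I\subset U$ and $h_1,h_2\in G$ such that $h_1I$ and $h_2I$ are disjoint subsets of $I$. Then $h_1h_2\ne h_2h_1$, and each $h_i$ has a fixed point in common with $g$. If all point stabilizers were abelian, both $h_i$ would commute with $g$. They would then fix $\partial\Fix g$ pointwise, and so commute with each other. Hence some stabilizer is nonabelian, and it contains $\Z\wr\Z$.

Let $\pi\colon S^1\to Y_2$ be the projection from Theorem~\ref{thm:prox}, and let $W\subseteq\pi(U)$ be a nonempty open set. The fibers of $\pi|_\Lambda$ over $W$ are finite and $g$--invariant, so $g$ fixes them pointwise. Given $x,y\in\Lambda$, some $h\in G$ moves both $\pi(x)$ and $\pi(y)$ into $W$. Thus $G_x\cap G_y$ contains the infinite order element $h^{-1}gh$.

It follows that $G_x$ is \emph{$s$--normal}: it has infinite intersection with each of its conjugates. An $s$--normal subgroup of an acylindrically hyperbolic group is acylindrically hyperbolic~\cite[Corollary 1.5]{Osin}, and so contains $F_2$. But $G_x$ does not contain $F_2$.
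\end{proof}

\begin{lem}\label{lem:cyclic}
If $G\le\pls$ is non-elementary and topologically free, then each $G_x$ is trivial or infinite cyclic.
\end{lem}
\begin{proof}
An element fixing a point of a gap fixes the endpoints of that gap, so we may assume $x\in\Lambda$. By symmetry, suppose that $\Lambda$ accumulates at $x$ from the right. Then $g\mapsto D^+g(x)$ is injective on $G_x$, and $G_x$ is abelian. If $1\ne f\in G_x$, then $S^1\setminus\Fix f$ has a component with left endpoint $x$. The group $G_x$ preserves this component and acts faithfully on it, so Theorem~\ref{thm:interval}(3) applies.
\end{proof}

\section{Affine discreteness of topologically free groups}\label{s:discrete}
Local discreteness was established in~\cite[Section 3.3]{DEKK} for one-ended groups without $\Z^2$. We use the same commutator idea to prove it without either assumption. This is what will rule out $\Z^2$ later.

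\begin{hyp}\label{hyp:min}
In this section, $G\le\pls$ is non-elementary, minimal and topologically free.
\end{hyp}

In particular, point stabilizers are abelian and nontrivial elements have finitely many fixed points. Two elements that agree on an open interval are equal.

\begin{lem}\label{lem:commute}
Let $f,h\in G$, where $h$ has a fixed point. If $f$ commutes with $f':=h^{-1}fh$, then $f'=f$.
\end{lem}
\begin{proof}
Suppose that $z:=f^{-1}f'\ne1$. As $\langle f,f'\rangle$ is abelian and $\rot f=\rot f'$, we have $\rot z=0$. So $P:=\Fix z$ is finite, nonempty and $f$--invariant, and $z$ has infinite order. Choose $q\ge1$ such that $f^q$ fixes $P$ pointwise. The elements $f^q$ and $f'^q=f^qz^q$ are conjugate and distinct, so both are nontrivial.

Their fixed sets are finite and contain $P$. These sets are also $z$--invariant, hence contained in $P$. Thus $\Fix f^q=P=\Fix f'^q=h^{-1}\Fix f^q$, and $h$ fixes $P$ pointwise. Now $h$ and $f^q$ lie in a common point stabilizer, which gives $f'^q=f^q$. This is a contradiction.
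\end{proof}

\begin{prop}\label{prop:discrete}
Suppose that $g_n\in G$ are affine on a nonempty open interval $U$ and converge uniformly to the identity on $U$. Then $g_n=1$ for all large $n$.
\end{prop}
\begin{proof}
Let $U'\subseteq U$ be any nonempty open interval. Pick a shrinkable $I\subset U'$ and $h\in G$ mapping $I$ into its interior. Then $h$ has a fixed point in $U'$, and $h$ is affine with slope $\lambda<1$ on some open interval $W\subset I$. Put $g_n':=h^{-1}g_nh$. After shrinking $W$ and discarding finitely many terms, both $g_n$ and $g_n'$ are affine on $W$ and converge to the identity there.

Suppose first that each $g_n$ is a translation on $U$, say by $t_n$. Then $g_n'$ is the translation by $t_n/\lambda$ on $W$. For large $n$, the two elements commute on a subinterval of $W$, hence in $G$. Lemma~\ref{lem:commute} gives $g_n'=g_n$. Therefore $t_n=0$ and $g_n=1$.

In general, for large $n$ the commutators $[g_n,g_n']$ are translations on a fixed subinterval of $W$, and they converge to the identity there. By the first case they are eventually trivial. By Lemma~\ref{lem:commute}, the element $g_n$ then commutes with $h$ and preserves the finite set $\Fix h$. Since $g_n\to1$ on $U$, it follows that $g_n$ fixes a point of $U'$ for all large $n$. Applying this to two disjoint choices of $U'$, we see that the affine map $g_n|_U$ eventually has two fixed points. Hence $g_n=1$.
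\end{proof}

\begin{cor}\label{cor:finite}
For $\ell>0$ and $C\ge1$, let $\FF(\ell,C)$ be the set of $g\in G$ that are affine with slope in $[1/C,C]$ on some interval of length $\ell$. Then $\FF(\ell,C)$ is finite.
\end{cor}
\begin{proof}
Otherwise, compactness gives distinct $h_n\in G$ that are affine on a common interval and converge there to an affine map of positive slope. On a smaller interval, the sequence $h_{n+1}^{-1}h_n$ contradicts Proposition~\ref{prop:discrete}.
\end{proof}

\section{Dynamics of one-ended subgroups}\label{s:1end}
\begin{hyp}\label{hyp:1end}
In this section, $G\le\pls$ is non-elementary and topologically free, and $H\le G$ is a finitely generated one-ended subgroup. We fix a finite symmetric generating set $S$ of $H$ and put $\BB:=\bigcup_{s\in S}\BP(s)$.
\end{hyp}

We will show that $H$ has finite index in $G$. A point $x$ is called \emph{free} if $H_x=1$. The proofs of Lemma~\ref{lem:jump}, of the normalization below, and of Proposition~\ref{prop:expand} are adapted from~\cite[Sections 2.3 and 3.2]{DEKK}, where the expansion argument is traced back to work including~\cite{DKN}. We include them because we do not yet know that $H$ contains no $\Z^2$.

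\subsection{Jumps and normalization}
\begin{lem}\label{lem:jump}
\begin{enumerate}
\item If $h\in H$ fixes $x$, then $\JJ(h,x)=0$.
\item There is a finitely supported $v\colon S^1\to\R$ such that $\JJ(h,x)=v(x)-v(hx)$ for all $h\in H$ and all free points $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider $u_x(h):=\JJ(h,x)$ as a function on the Cayley graph with edges $\{h,sh\}$. By~\eqref{eq:cocycle}, the increment $u_x(sh)-u_x(h)=\JJ(s,hx)$ vanishes unless $hx\in\BB$, and its absolute value is at most some constant $M$.

(1) By Lemma~\ref{lem:cyclic}, we may write $H_x=\langle a\rangle$. Suppose that $\alpha:=\JJ(a,x)\ne0$. Since $u_x(ha^n)=u_x(h)+n\alpha$, both $\{u_x>0\}$ and $\{u_x\le0\}$ are infinite. An edge $\{h,sh\}$ between these sets satisfies $hx\in\BB$ and $|u_x(h)|\le M$. The first condition confines $h$ to finitely many cosets of $\langle a\rangle$, and the second to finitely many elements of each coset. This contradicts one-endedness.

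(2) If $x$ is free, then $u_x$ changes along only finitely many edges. So it equals a constant $v(x)$ off a finite subset of $H$. Letting $g\to\infty$ in $u_x(gh)=u_{hx}(g)+\JJ(h,x)$ gives the formula. Put $v=0$ at non-free points. Then $v$ vanishes outside the finitely many free orbits that meet $\BB$. On such an orbit, $v(hx)=v(x)-u_x(h)$ vanishes for all but finitely many $h$.
\end{proof}

\begin{lem}\label{lem:nonelem}
The group $H$ is non-elementary.
\end{lem}
\begin{proof}
Suppose not. As $H$ is not virtually cyclic, Lemmas~\ref{lem:elem} and~\ref{lem:cyclic} show that $H$ is conjugate to a dense group of rotations. Then all points are free, $G$ is minimal, and some nontrivial $h_n\in H$ converge uniformly to the identity. Let $U$ be an open interval whose closure misses the support of $v$. By Lemma~\ref{lem:jump}(2), the map $h_n$ is affine on $U$ for large $n$. This contradicts Proposition~\ref{prop:discrete}, applied to $G$.
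\end{proof}

Let $\Lambda_H$ be the minimal set of $H$. Some $h\in H$ maps a shrinkable interval $I$ for $H$ into its interior. The forward $h$--orbit of a point in $I\cap\Lambda_H$ converges to a fixed point $p$ of $h$. Thus $p\in\Lambda_H$ is not free, and non-free points are dense in $\Lambda_H$.

Modify $v(p)$ so that the values of $v$ sum to zero; this does not affect Lemma~\ref{lem:jump}(2). Then $v=\JJ(\phi,\cdot)$ for some $\phi\in\pls$. For free $x$ we obtain
\[\JJ(\phi h\phi^{-1},\phi x)=\JJ(h,x)+v(hx)-v(x)=0.\]
Conjugating $G$ by $\phi$, we assume from now on that $H$ is \emph{normalized}: no element of $H$ has a breakpoint at a free point.

\subsection{Expansion}
\begin{prop}\label{prop:expand}
The action of $H$ is minimal. For each $x\in S^1$, some element of $H$ is affine near $x$ with slope greater than one.
\end{prop}
\begin{proof}
A nontrivial $h\in H$ is affine near each of its fixed points, by Lemma~\ref{lem:jump}(1). It follows that $\Fix h$ contains no interval, and that the slope at each fixed point differs from one. So each non-free point $b$ is fixed by some $h_b\in H$ that is affine near $b$ with slope $\lambda_b>1$. The points of $\BB$ are not free. Choose $R\in(0,1/2)$ such that $h_b$ is affine on $B(b,R)$ for each $b\in\BB$.

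Suppose that a free point $x\in\Lambda_H$ satisfies $Dh(x)\le1$ for all $h\in H$. We claim that
\begin{equation}\label{eq:far}
\operatorname{dist}(hx,b)\ge R\,Dh(x)\qquad(h\in H,\ b\in\BB).
\end{equation}
Indeed, put $\ell:=\operatorname{dist}(hx,b)>0$, and let $n\ge0$ be least with $\lambda_b^n\ell\ge R$. Then
\[1\ge D(h_b^nh)(x)=\lambda_b^n\,Dh(x)\ge R\,Dh(x)/\ell.\]

Let $U:=(x-R,x+R)$. If $h$ is affine on $U$, then $hU$ misses $\BB$ by~\eqref{eq:far}, so $sh$ is affine on $U$ for all $s\in S$. By induction, every element of $H$ is affine on $U$, with slope at most one. This is impossible, since $U$ contains a non-free point. We have proved the second assertion for all $x\in\Lambda_H$.

It remains to show that $\Lambda_H=S^1$. If not, let $(p,q)$ be a longest gap, and write its stabilizer as $H_p=\langle a\rangle$. This group contains the stabilizer of each point of $[p,q]$. If $a\ne1$, then a component of $(p,q)\setminus\Fix a$ consists of free points. So $a$ is affine on this component and fixes its endpoints, which is absurd. Thus all points of $[p,q]$ are free, and each $h\in H$ is affine near $[p,q]$. Since the gap is longest, $Dh(p)\le1$ for all $h$. This contradicts the previous paragraph.
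\end{proof}

By compactness, there are a finite set $E\subset H$ and constants $1<c\le C$ and $0<r<1/4$ such that on each ball $B(x,2r)$, some element of $E$ is affine with slope in $[c,C]$. An \emph{expansion sequence at $x$} is a sequence $a_0=1$, $a_{n+1}=e_na_n$, where $e_n\in E$ is affine on $B(a_nx,r)$ with slope in $[c,C]$. Such sequences exist at every point. By induction, $Da_n(x)\ge c^n$ and
\begin{equation}\label{eq:zoom}
a_n\colon B\bigl(x,r/Da_n(x)\bigr)\longrightarrow B(a_nx,r)\quad\text{is an affine bijection.}
\end{equation}

\subsection{Finite index}
Since $H$ is minimal, $G$ satisfies Hypothesis~\ref{hyp:min}. So the set $\FF:=\FF(r/C,C)\subset G$ is finite. The next lemma is a PL form of Deroin's convergence of lines of expansion~\cite{Deroin}; compare~\cite[Section 7]{DEKK}. We stress that $g$ need not belong to $H$.

\begin{lem}\label{lem:sync}
For each $g\in G$ there is $n_0(g)\ge1$ with the following property. Let $x\in S^1$, and let $(a_n)$ and $(b_m)$ be expansion sequences at $x$ and $gx$, respectively. If $n\ge n_0(g)$ and
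\[|\log D^+(b_mg)(x)-\log Da_n(x)|\le\log C,\]
then $b_mga_n^{-1}\in\FF$.
\end{lem}
\begin{proof}
There is $\epsilon=\epsilon(g)>0$ such that each $x$ is an endpoint of an interval $I_x$ of length $\epsilon$ on which $g$ is affine with slope $\sigma:=D^+g(x)$. Indeed, we take $I_x$ to the right of $x$ if $x$ is a breakpoint, and otherwise on the side away from the nearest breakpoint. Choose $n_0\ge1$ with $rc^{-n_0}\le\epsilon$.

Let $I\subseteq I_x$ be the interval of length $r/(C\,Da_n(x))$ with endpoint $x$. By~\eqref{eq:zoom}, the map $a_n$ sends $I$ affinely onto an interval of length $r/C$. The interval $gI$ has endpoint $gx$, and its length $\sigma|I|$ is at most $r/Db_m(gx)$. Hence $b_m$ is affine on $gI$. So $b_mga_n^{-1}$ is affine on $a_nI$, and its slope lies in $[1/C,C]$.
\end{proof}

\begin{prop}\label{prop:index}
We have $[G:H]\le|\FF|$. In particular, $G$ is finitely generated and one-ended.
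\end{prop}
\begin{proof}
Let $Hg_1,\dots,Hg_N$ be distinct cosets. Fix $x$, and choose expansion sequences $(a_n)$ at $x$ and $(b^i_m)_m$ at $g_ix$. For each $i$, the numbers $\log D^+(b^i_mg_i)(x)$ increase to infinity in steps of size at most $\log C$. So for all large $n$, one of them is within $\log C$ of $\log Da_n(x)$. By Lemma~\ref{lem:sync}, for large $n$ the set $\FF$ meets each of the $N$ disjoint sets $Hg_ia_n^{-1}$.
\end{proof}

\section{Recognition of uniform lattices}\label{s:lattice}
This section is devoted to the following result.

\begin{thm}\label{thm:lattice}
Let $G\le\pls$ be finitely generated, one-ended, non-elementary and topologically free. Then $G$ is topologically conjugate to a uniform lattice.
\end{thm}

We apply Section~\ref{s:1end} with $H=G$. Thus we assume that $G$ is normalized, and we enlarge $S$ (and with it $\BB$) so that $E\subseteq S$. We now use the Cayley graph with edges $\{g,gs\}$, whose metric is $d(g,h)=\|g^{-1}h\|$. See~\cite{BH} for standard facts on hyperbolic groups.

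\subsection{Hyperbolicity and the boundary map}
The results of this subsection are PL versions of those in~\cite{Deroin}. For virtual surface groups, the boundary map also appears in~\cite[Section 7]{DEKK}.

For $x\in S^1$, define a height function on $G$ by
\[\beta_x(g):=\log D^+(g^{-1})(x).\]
It is $L$--Lipschitz, where $L$ is the maximum of $|\log D^+s|$ over $s\in S$. An \emph{$x$--ray from $g$} is a path $(ga_n^{-1})_{n\ge0}$, where $(a_n)$ is an expansion sequence at $g^{-1}x$. Each step of an $x$--ray raises $\beta_x$ by an amount in $[\log c,\log C]$. Hence these rays are quasi-geodesics with uniform constants. A tail of an $x$--ray is an $x$--ray, and left multiplication by $u\in G$ takes $x$--rays to $ux$--rays.

For an $x$--ray $\rho$ from $g$ and $t\ge\beta_x(g)$, let $\rho[t]$ be its first vertex of height at least $t$. The height of $\rho[t]$ is less than $t+\log C$. Put $\Delta:=\max_{f\in\FF}\|f\|$.

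\begin{lem}\label{lem:merge}
For each $N$ there is $T(N)>0$ such that, if $\rho,\rho'$ are $x$--rays from $g,g'$ and $d(g,g')\le N$, then
\[d(\rho[t],\rho'[t])\le\Delta\quad\text{for all }t\ge\max\{\beta_x(g),\beta_x(g')\}+T(N).\]
\end{lem}
\begin{proof}
Write $\rho[t]=ga_n^{-1}$ and $\rho'[t]=g'b_m^{-1}$. Put $y:=g^{-1}x$ and $u:=g'^{-1}g$. By the chain rule,
\[|\log D^+(b_mu)(y)-\log Da_n(y)|=|\beta_x(\rho'[t])-\beta_x(\rho[t])|\le\log C.\]
Also $n\log C\ge t-\beta_x(g)$. Take $T(N):=\log C\cdot\max_{\|u\|\le N}n_0(u)$. Then Lemma~\ref{lem:sync} gives $\rho'[t]^{-1}\rho[t]=b_mua_n^{-1}\in\FF$.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
The group $G$ is word-hyperbolic.
\end{prop}
\begin{proof}
We use a criterion of Masur--Schleimer and Bowditch~\cite[Proposition 3.1]{Bowditch}. A connected graph is hyperbolic if there are a constant $K$ and connected subgraphs $\LL(g,h)\ni g,h$, one for each pair of vertices, such that:
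\begin{enumerate}[(i)]
\item $\LL(g,h)$ has diameter at most $K$ whenever $d(g,h)\le1$;
\item $\LL(g,h)$ lies in the $K$--neighborhood of $\LL(g,f)\cup\LL(f,h)$ for all $f,g,h$.
\end{enumerate}

Fix $x$, and choose an $x$--ray $\rho_g$ from each $g$. Let $m(g,h)$ be the least integer $m\ge\max\{\beta_x(g),\beta_x(h)\}$ such that $d(\rho_g[t],\rho_h[t])\le\Delta$ for all real $t\ge m$. Let $\LL(g,h)$ consist of the initial segments of $\rho_g$ and $\rho_h$ ending at $\rho_g[m(g,h)]$ and $\rho_h[m(g,h)]$, together with a geodesic joining these two vertices. Lemma~\ref{lem:merge} shows that $m(g,h)$ exists and that (i) holds.

For (ii), put $m':=\max\{m(g,f),m(f,h)\}$. Then $d(\rho_g[m'],\rho_h[m'])\le2\Delta$. Applying Lemma~\ref{lem:merge} to the tails starting at these vertices gives
\[m(g,h)\le m'+\log C+T(2\Delta)+1.\]
So a vertex $\rho_g[t]$ with $t\le m(g,h)$ is uniformly close to $\rho_g[t']$, where $t':=\min\{t,m'\}$. If $t'\le m(g,f)$, then $\rho_g[t']\in\LL(g,f)$. Otherwise $m(g,f)<t'\le m(f,h)$, and $\rho_g[t']$ is within $\Delta$ of $\rho_f[t']\in\LL(f,h)$. The same argument applies to $\rho_h$, and the joining geodesic has length at most $\Delta$.
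\end{proof}

By Lemma~\ref{lem:merge}, all $x$--rays converge to the same point $\Omega(x)\in\partial G$.

\begin{lem}\label{lem:omega}
The map $\Omega\colon S^1\to\partial G$ is equivariant, continuous and surjective. Its fibers have uniformly bounded cardinality.
\end{lem}
\begin{proof}
Equivariance is clear. Given $x$, choose an expansion sequence at $x$ in which each $e_n$ is affine on $B(a_nx,2r)$. Any finite initial part of it also begins an expansion sequence at each $y$ close enough to $x$. Uniform quasi-geodesic rays with a long common initial part have close endpoints, so $\Omega$ is continuous. Its image is closed and invariant, and $G$ acts minimally on $\partial G$. Hence $\Omega$ is onto.

Let $x_1,\dots,x_N$ be distinct points with image $\xi$, and let $g$ be a vertex on a geodesic ray from $1$ to $\xi$. By stability of quasi-geodesics, there is a uniform constant $R$ such that $g=h_i^{-1}f_i$ for each $i$, where $\|f_i\|\le R$ and $h_i$ is a term of index at least $\|g\|-R$ in an expansion sequence at $x_i$. The interval $f_i^{-1}B(h_ix_i,r)$ has length at least $2re^{-LR}$. By~\eqref{eq:zoom}, it is mapped by $g$ into $B(x_i,rc^{R-\|g\|})$. When $\|g\|$ is large, these $N$ intervals are therefore disjoint. Thus $N\le e^{LR}/(2r)$.
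\end{proof}

\subsection{Cut pairs from breakpoints}
For $p\in S^1$, define
\[w_p(g):=\JJ(g^{-1},p),\qquad A_p:=\{g\in G\;:\;p\in g\BB\}.\]
By~\eqref{eq:cocycle}, we have $w_p(gs)-w_p(g)=\JJ(s^{-1},g^{-1}p)$ for $s\in S$. So $w_p$ can change along an edge only if both of its endpoints lie in $A_p$. Each vertex belongs to at most $|\BB|$ of the sets $A_p$. If $p\notin G\BB$, then $A_p=\varnothing$ and $w_p=0$.

If $p\in G\BB$, then $G_p$ is infinite cyclic by normalization. We let $Z_p\subset\partial G$ be its two-point limit set.

\begin{lem}\label{lem:walls}
There are constants $R$ and $M$ such that the following hold for all $p\in G\BB$.
\begin{enumerate}
\item Every geodesic with endpoints in $A_p\cup Z_p$ lies in the $R$--neighborhood of $A_p$.
\item Any two values of $w_p$ differ by at most $M$.
\item Each $\xi\in\partial G\setminus Z_p$ has a neighborhood in $G\cup\partial G$ on whose vertices $w_p$ is constant. Thus $w_p$ extends to a locally constant function on $\partial G\setminus Z_p$.
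\end{enumerate}
\end{lem}
\begin{proof}
For $u\in G$ we have $A_{up}=uA_p$ and $w_{up}(ug)=w_p(g)+\JJ(u^{-1},up)$. Since $G\BB$ consists of finitely many orbits, it suffices to treat a single $p$.

The set $A_p$ is a nonempty finite union of cosets $G_pg$. It is therefore at finite Hausdorff distance from the quasi-geodesic $G_p$, which gives (1).

By Lemma~\ref{lem:jump}(1), the function $w_p$ is constant on each coset $G_pg$, so it takes finitely many values on $A_p$. Following a path from any vertex until it first meets $A_p$, we see that $w_p$ takes no other values. This gives (2).

Finally, $\xi$ has a neighborhood disjoint from $A_p$. By hyperbolicity, any two vertices of a smaller neighborhood are joined by a geodesic inside the first one. This gives (3).
\end{proof}

The next proposition is the key step in the proof of Theorem~\ref{thm:lattice}.

\begin{prop}\label{prop:cut}
For distinct $\xi,\eta\in\partial G$, there is $p\in G\BB$ such that $\xi,\eta\notin Z_p$ and $w_p(\xi)\ne w_p(\eta)$. In particular, every path from $\xi$ to $\eta$ in $\partial G$ meets the two-point set $Z_p$.
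\end{prop}
\begin{proof}
Write $\xi=\Omega(x)$ and $\eta=\Omega(y)$, and let $(g_n)_{n\in\Z}$ be a geodesic from $\xi$ to $\eta$. For $n>0$, a $y$--ray from $g_{-n}$ converges to $\eta$. It therefore passes within a uniform distance $R'$ of $g_n$, after at least $2n-R'$ steps. Hence
\[\beta_y(g_n)-\beta_y(g_{-n})\ge(2n-R')\log c-LR'.\]
The same bound holds for $\beta_x(g_{-n})-\beta_x(g_n)$.

Adding the jumps of $g^{-1}$ along the arc $(x,y]$ gives $\beta_y(g)-\beta_x(g)=\sum_{p\in(x,y]}w_p(g)$. We conclude that
\begin{equation}\label{eq:unbounded}
\sum_{p\in(x,y]}\bigl(w_p(g_n)-w_p(g_{-n})\bigr)\longrightarrow\infty\qquad(n\to\infty).
\end{equation}

Suppose that no $p$ as in the statement exists. Fix $n$, and let $p$ satisfy $w_p(g_n)\ne w_p(g_{-n})$. Then $A_p$ contains some $g_j$ with $|j|\le n$. Moreover, $A_p\cup Z_p$ contains $\xi$, or $\eta$, or some $g_i$ with $|i|\ge n$. For otherwise we would have
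\[w_p(g_n)=w_p(\eta)=w_p(\xi)=w_p(g_{-n}).\]
So one of $g_{\pm n}$ lies on a geodesic with endpoints in $A_p\cup Z_p$, and $A_p$ meets the $R$--ball about that vertex.

Each vertex lies in at most $|\BB|$ of the sets $A_p$. The number of nonzero terms in~\eqref{eq:unbounded} is thus bounded independently of $n$. Each term is at most $M$, and we have a contradiction.
\end{proof}

\subsection{The boundary circle}
\begin{lem}\label{lem:circle}
The boundary $\partial G$ is homeomorphic to a circle.
\end{lem}
\begin{proof}
As a metrizable continuous image of $S^1$, the space $\partial G$ is a Peano continuum. So its connected open subsets are arcwise connected. The boundary of a one-ended hyperbolic group has no cut point, by the theorem of Bowditch and Swarup~\cite{Swarup}. Hence the complement of each point is arcwise connected.

Take an arc, and a second arc with the same endpoints that avoids an interior point of the first. Their union contains a simple closed curve $\gamma$. Suppose that some $\zeta\in\partial G$ lies outside $\gamma$. Choose an arc from $\zeta$ that meets $\gamma$ only at its endpoint $\xi$. Then choose an arc from $\zeta$ in $\partial G\setminus\{\xi\}$ that meets $\gamma$ only at its endpoint $\eta$. The union of these two arcs contains an arc from $\xi$ to $\eta$ whose interior misses $\gamma$.

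Now $\xi$ and $\eta$ are joined by three arcs with disjoint interiors. Two points of $\partial G\setminus\{\xi,\eta\}$ cannot meet all three, contrary to Proposition~\ref{prop:cut}. Thus $\partial G=\gamma$.
\end{proof}

\begin{lem}\label{lem:cover}
The map $\Omega$ is a finite covering.
\end{lem}
\begin{proof}
The fibers of $\Omega$ have bounded cardinality. So there is a largest $N\ge1$ for which some disjoint open intervals $I_1,\dots,I_N$ have images containing a common nonempty open arc $V$. Choose a nonempty open interval $I\subseteq I_N$ with $\Omega(I)\subseteq V$.

If $\Omega$ is not injective on $I$, there are points $x<y<z$ in $I$ with $\Omega(x)=\Omega(z)\ne\Omega(y)$. The images of $(x,y)$ and $(y,z)$ both contain the open subarc of $V$ between $\Omega(x)$ and $\Omega(y)$. Replacing $I_N$ by these two intervals contradicts the maximality of $N$. Hence $\Omega$ is injective on $I$.

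The translates of $I$ cover $S^1$ by minimality, so $\Omega$ is locally injective. A locally injective continuous map between circles is a finite covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $k$ be the number of sheets of $\Omega$. Since $\Omega$ is an equivariant covering, $G$ preserves an orientation of the circle $\partial G$. The action on $\partial G$ is a uniform convergence action. By the convergence group theorem~\cite{Tukia,Gabai,CJ}, there is a homeomorphism $\partial G\to\partial\HH$ carrying the image of $G$ to a cocompact Fuchsian group $\Gamma$. Now $\Omega$ identifies $S^1$ with the $k$--fold cover of $\partial\HH$. Under this identification, $G$ is a subgroup of $\pslk$ with image $\Gamma$.
\end{proof}

\section{Realization of uniform lattices}\label{s:real}
We now prove the converse of Theorem~\ref{thm:lattice}.

\begin{thm}\label{thm:real}
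Every uniform lattice in $\pslk$ is topologically conjugate to a subgroup of $\pls$ all of whose slopes are integer powers of a single number $\lambda>1$.
\end{thm}

Lifts of PL maps to a finite cover of the circle are PL with the same slopes. So it suffices to treat a cocompact Fuchsian group $\Gamma$. We apply Patterson's construction~\cite{Patterson} to a metric that counts walls. Metrics of this kind appear in Bourdon's work on hyperbolic buildings~\cite{Bourdon}.

\subsection{Walls and chambers}
The pairs of endpoints of axes of hyperbolic elements of $\Gamma$ are dense in $\partial\HH\times\partial\HH$. Hence every geodesic ray crosses some axis transversally. This is an open condition on the initial vector, and $\Gamma$ acts cocompactly on unit vectors. So there are $R>0$ and finitely many $\Gamma$--orbits of axes, called \emph{walls}, such that every open geodesic segment of length $R$ crosses a wall transversally. The family of walls is locally finite, since each axis has a cocompact stabilizer.

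A \emph{chamber} is a component of the complement of the walls. Chambers are convex and have diameter at most $R$. They form a locally finite family with finitely many orbits. The stabilizer of a chamber $P$ is finite and fixes a point of $P$, so we can choose points $x_P\in P$ equivariantly.

Let $\omega(P,Q)$ be the number of walls separating the chambers $P$ and $Q$. This is a $\Gamma$--invariant metric. It is additive along geodesics, because a geodesic crosses each wall at most once. For some constant $A$ we have
\begin{equation}\label{eq:qi}
d_{\HH}(x_P,x_Q)/R-1\le\omega(P,Q)\le A\,(d_{\HH}(x_P,x_Q)+1).
\end{equation}
Fix a chamber $P_0$, and put $Z(s):=\sum_Qe^{-s\,\omega(P_0,Q)}$.

\begin{lem}\label{lem:diverge}
There is $\delta>0$ such that $Z(s)$ is finite for $s>\delta$ and tends to infinity as $s\downarrow\delta$.
\end{lem}
\begin{proof}
Let $N(n):=\max_P\#\{Q:\omega(P,Q)=n\}$. A generic geodesic segment between two chambers crosses the separating walls one at a time, so $N(m+n)\le N(m)N(n)$. Hence $\delta:=\lim\frac1n\log N(n)$ exists, and $N(n)\ge e^{\delta n}$. We have $\delta>0$ by~\eqref{eq:qi} and the exponential growth of $\Gamma$.

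Thus $Z(s)<\infty$ for $s>\delta$, while $\sum_nN(n)e^{-\delta n}=\infty$. There are finitely many orbits of chambers, and changing $P_0$ changes $Z(\delta)$ by a bounded factor. So $Z(\delta)=\infty$, and the lemma follows by monotone convergence.
\end{proof}

\subsection{A measure with piecewise constant derivatives}
\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $s>\delta$, let $\mu_s$ be the probability measure on $\HH\cup\partial\HH$ that gives mass $e^{-s\,\omega(P_0,Q)}/Z(s)$ to each $x_Q$. Let $\mu$ be a weak limit along a sequence $s\downarrow\delta$. By Lemma~\ref{lem:diverge}, it is supported on $\partial\HH$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:conformal}
\mu_s(\{\gamma x_Q\})=e^{-s\,b_\gamma(Q)}\mu_s(\{x_Q\}),\qquad b_\gamma(Q):=\omega(\gamma^{-1}P_0,Q)-\omega(P_0,Q).
\end{equation}

We first show that $\mu$ has no atoms. Given $\xi\in\partial\HH$, choose $\gamma_n\in\Gamma$ such that $\gamma_n^{-1}x_{P_0}$ tends to $\xi$ within bounded distance of the ray $[x_{P_0},\xi)$. Then $\omega_n:=\omega(P_0,\gamma_n^{-1}P_0)\to\infty$. For $x_Q$ in a small open neighborhood $U_n$ of $\xi$, the segment $[x_{P_0},x_Q]$ passes through a chamber $P$ with $\omega(P,\gamma_n^{-1}P_0)\le K$, where $K$ is independent of $n$. Additivity gives $b_{\gamma_n}(Q)\le2K-\omega_n$. By~\eqref{eq:conformal},
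\[1\ge\mu_s(\gamma_nU_n)\ge e^{s(\omega_n-2K)}\mu_s(U_n).\]
As $U_n$ is open, we obtain $\mu(\{\xi\})\le\mu(U_n)\le e^{-\delta(\omega_n-2K)}$, which tends to zero.

Now fix $\gamma$. Only the finitely many walls separating $P_0$ from $\gamma^{-1}P_0$ contribute to $b_\gamma(Q)$. Each contributes $\pm1$, according to the side on which $Q$ lies. Their endpoints cut $\partial\HH$ into finitely many open arcs. Each such arc $I$ has a neighborhood in $\HH\cup\partial\HH$ such that $b_\gamma(Q)$ equals a constant integer $b_I$ for all $x_Q$ in it. Passing to the limit in~\eqref{eq:conformal} gives
\begin{equation}\label{eq:rn}
\mu(\gamma Y)=e^{-\delta b_I}\mu(Y)\quad\text{for all Borel sets }Y\subseteq I.
\end{equation}

In particular, the support of $\mu$ is $\Gamma$--invariant, and so equals $\partial\HH$. For a base point $\xi_0$, the map $\xi\mapsto\mu([\xi_0,\xi])$ is therefore a homeomorphism $\partial\HH\to\R/\Z$. By~\eqref{eq:rn}, it conjugates each $\gamma$ to a PL map whose slopes are powers of $\lambda:=e^\delta$.
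\end{proof}

\section{The classification and its consequences}\label{s:final}
We need two known facts on virtually free groups. The first is the topological form of an argument of Ghys~\cite{GhysEuler}.

\begin{thm}\label{thm:vfree}
\begin{enumerate}
\item \cite[Theorem 5.1]{DEKK} A finitely generated subgroup of $\Homeo_+(S^1)$ is virtually free if none of its finitely generated subgroups is one-ended.
\item \textup{(\cite[Theorems C and D]{AAMMT}; see also~\cite[Remark 1.1]{MBT})} Every finitely generated virtually free subgroup of $\Homeo_+(S^1)$ is a finite cyclic extension of a free group. Every finite cyclic extension of a finitely generated free group embeds into Thompson's group $T\le\pls$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Proposition~\ref{prop:nonfree} gives (b)$\Rightarrow$(c), and shows that acylindrical hyperbolicity implies (c).

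Assume (c). If $G$ has no finitely generated one-ended subgroup, then (d) follows from Theorem~\ref{thm:vfree}(1). Otherwise $G$ is finitely generated and one-ended by Proposition~\ref{prop:index}, and (d) follows from Theorem~\ref{thm:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups in~\eqref{p:ab} are virtually abelian, those in~\eqref{p:free} are hyperbolic with infinitely many ends, and those in~\eqref{p:lat} are hyperbolic with one end. So the four alternatives exclude each other.

Suppose that $G$ contains $\Z\wr\Z$. If $G$ is elementary, it does not contain $F_2$, by Lemma~\ref{lem:elem} and Theorem~\ref{thm:interval}(1). If $G$ is non-elementary, it fails the conditions of Theorem~\ref{thm:dyn}. In both cases $G$ is not acylindrically hyperbolic. A finitely generated group with infinitely many ends is acylindrically hyperbolic, by Stallings' theorem and~\cite[Corollaries 2.2 and 2.3]{MO}. Since $G$ is not virtually cyclic, it has one end. Thus~\eqref{p:wr} holds.

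Suppose that $G$ does not contain $\Z\wr\Z$. If $G$ is non-elementary, then it is not virtually cyclic, and Theorems~\ref{thm:dyn} and~\ref{thm:vfree}(2) give~\eqref{p:free} or~\eqref{p:lat}. If $G$ is elementary, we apply Lemma~\ref{lem:elem}. A finitely generated group of rotations is isomorphic to $\Z^n\times\Z/m$. A finite-index subgroup of $G$ that fixes a point is finitely generated and torsion-free, and it is abelian by Theorem~\ref{thm:interval}(2). So~\eqref{p:ab} holds in both cases.

For the converse, Theorems~\ref{thm:vfree}(2) and~\ref{thm:real} cover~\eqref{p:free} and~\eqref{p:lat}. An extension of $\Z^n$ with quotient $\Z/m$ embeds into $\Z^n\wr\Z/m$, by the Kaloujnine--Krasner theorem. This wreath product is generated in $\pls$ by the rotation by $1/m$ and by $n$ nontrivial elements with disjoint supports in $(0,1/m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
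A word-hyperbolic group does not contain $\Z^2$. This excludes~\eqref{p:wr} in Theorem~\ref{thm:main}, and it forces $n\le1$ in~\eqref{p:ab}, so that $\Z^n$ is free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
A Fuchsian representation of $\pi_1(\Sigma_g)$ has Euler number $\pm(2g-2)$, and both signs occur. It lifts to $\pslk$ if and only if $k$ divides $2g-2$, and lifting divides the Euler number by $k$; see~\cite{Mann}.

(1) By Theorem~\ref{thm:main}, the image of an embedding is conjugate to a uniform lattice in some $\pslk$. Being torsion-free, this lattice projects injectively to $\PSL_2(\R)$. So the embedding is conjugate to a lift of a Fuchsian representation. All such lifts occur, by Theorem~\ref{thm:real}.

(2) If $\pi_1(\Sigma_g)\times\Z/m$ embeds, then it is isomorphic to a uniform lattice in some $\pslk$. Considering the first factor as in (1), we see that $k$ divides $2g-2$. Cocompact Fuchsian groups have trivial center, so $\Z/m$ lies in the deck group $\Z/k$. Hence $m$ divides $k$. Conversely, suppose that $m$ divides $2g-2$. Then a lift of a Fuchsian representation to the $m$--fold cover, together with the deck group, generates a uniform lattice isomorphic to $\pi_1(\Sigma_g)\times\Z/m$.
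\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asph}]
Suppose that $\pi_1(M)$ embeds. It has finite cohomological dimension, so it is torsion-free and does not contain $\Z\wr\Z$. Alternative~\eqref{p:free} of Theorem~\ref{thm:main} is impossible, since no closed aspherical manifold has a nonabelian free fundamental group.

In alternative~\eqref{p:lat}, the group is isomorphic to a torsion-free cocompact Fuchsian group. In alternative~\eqref{p:ab}, it is a Bieberbach group. Its translation subgroup contains every abelian normal subgroup, so its holonomy group is cyclic. Since $M$ is aspherical, its homotopy type is as stated. Conversely, the fundamental groups of the listed manifolds are as in~\eqref{p:lat} or~\eqref{p:ab}, so they embed.
\end{proof}

\end{document}
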